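\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\uh}{\upharpoonright}
\newcommand{\bits}{\{0,1\}}
\newcommand{\EXT}{\mathsf{EXT}}
\newcommand{\EXTpoly}{\mathsf{EXT^{poly}}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Asymptotically optimal single-source Kolmogorov extractors\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<\alpha<\beta<1$. How many transformations are needed if one of them must turn any given string of randomness rate $\alpha$ into a string of rate $\beta$? Bienvenu, Csima, and Harrison-Trainor proved that $k$ computable transformations suffice exactly when $k$ exceeds $R=\beta(1-\alpha)/(\alpha(1-\beta))$, and asked whether polynomial-time transformations can do as well. We show that asymptotically they can. For every fixed $\alpha$, as $\beta\to1$, it is enough to use $(1+o(1))R$ polynomial-time transformations. For all $\alpha$ and $\beta$ and every $\varepsilon>0$, it is enough to use $O_\varepsilon(\alpha^{-\varepsilon}R)$ of them. Earlier efficient constructions lose a factor polynomial in $1/\alpha$. In particular, the number of outputs needed to condense explicitly from rate $\alpha$ to a constant rate drops from $\alpha^{-O(1)}$ to $\alpha^{-1-o(1)}$, and this exponent is optimal.
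\end{abstract}

\section{Introduction}

Write $C(\sigma)$ for the plain Kolmogorov complexity of a binary string $\sigma$, and call $C(\sigma)/|\sigma|$ its \emph{rate}. No single computable map raises the rate of every partially random string. Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang~\cite{FHPVW} discovered that a finite list of maps can: for $0<\alpha<\beta<1$ there are finitely many polynomial-time maps, one of which takes any given string of rate $\alpha$ to a string of rate $\beta$ and of proportional length. The index of the successful map can be regarded as a constant amount of advice. Zimand~\cite{Zimand}, building on Vereshchagin and Vyugin~\cite{VV}, gave a lower bound on this amount. Its exact value was found by Bienvenu, Csima, and Harrison-Trainor~\cite{BCH}. We recall their definition and add its efficient version.

\begin{definition}\label{def:ext}
A pair $(\alpha,\beta)$ is in $\EXT(k)$ if there are a computable injection $f\colon\N\to\N$, total computable maps $\Gamma_1,\ldots,\Gamma_k$ taking strings of length $f(n)$ to strings of length $n$, and a constant $e$, such that whenever $|\sigma|=f(n)$,
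\[
C(\sigma)\geq\alpha f(n)+e \quad\Longrightarrow\quad \max_i C(\Gamma_i(\sigma))\geq\beta n-e.
\]
It is in $\EXTpoly(k)$ if in addition we can take $f(n)=\lceil\lambda n\rceil$ for a rational $\lambda$, and the $\Gamma_i$ computable in polynomial time.
\end{definition}

The results are easiest to state in terms of the odds ratio
\[
R(\alpha,\beta)=\frac{\beta/(1-\beta)}{\alpha/(1-\alpha)}.
\]

\begin{theorem}[Bienvenu, Csima, and Harrison-Trainor~\cite{BCH}]\label{thm:bch}
Let $0<\alpha<\beta<1$. Then $(\alpha,\beta)\in\EXT(k)$ if and only if $k>R(\alpha,\beta)$, that is, if and only if
\[
\beta<\frac{k\alpha}{1+(k-1)\alpha}.
\]
\end{theorem}

The optimal maps come from a random hypergraph on $2^n$ vertices, which is then located by exhaustive search. The efficiency of the theorem of Fortnow et al.\ is therefore lost, and it is asked in~\cite{BCH} whether polynomial-time maps can be optimal.

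The best efficient constructions we know of come from the theory of pseudorandomness. The somewhere condensers of Barak, Kindler, Shaltiel, Sudakov, and Wigderson~\cite{BKSSW}, Raz~\cite{Raz}, and Zuckerman~\cite{Zuckerman} reach any constant rate with $\alpha^{-O(1)}$ maps. The more recent linear condensers of Li and Zhong~\cite{LZ} (see also~\cite{Li}) use polynomially many maps as well. For $\beta$ close to $1$, Zuckerman's dispersers~\cite{Zuckerman} give $k\leq\alpha^{-O(1)}/(1-\beta)$. This has the right order of growth in $\beta$, but it exceeds $R(\alpha,\beta)$ by a factor polynomial in $1/\alpha$.

Our first theorem replaces this factor by $1+o(1)$.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon\in(0,1)$ there is $k_0$ such that, for all $k\geq k_0$ and $\varepsilon\leq\alpha<\beta<1$,
\[
R(\alpha,\beta)\leq(1-\varepsilon)k\quad\Longrightarrow\quad(\alpha,\beta)\in\EXTpoly(k).
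\]
\end{theorem}

In this range, then, $k$ polynomial-time maps do everything that $(1-\varepsilon)k$ computable maps can do. For fixed $\alpha$, the price of efficiency is a number of advice bits which tends to zero. It follows that the tight asymptotic bound $\beta=1-(\frac{1-\alpha}{\alpha}+o(1))2^{-h}$ for $h$ bits of advice, proved in~\cite[Section 5]{BCH}, is attained in polynomial time (Corollary~\ref{cor:advice}).

When $\alpha$ is small, Theorem~\ref{thm:sharp} applies only to very large $k$. Our second theorem has no restriction on the parameters.

\begin{theorem}\label{thm:uniform}
For every $\varepsilon>0$ there is $A_\varepsilon$ such that, for all $0<\alpha<\beta<1$,
\[
k\geq A_\varepsilon\,\alpha^{-\varepsilon}R(\alpha,\beta)\quad\Longrightarrow\quad(\alpha,\beta)\in\EXTpoly(k).
\]
\end{theorem}

For example, the least number of polynomial-time maps which raise rate $\alpha$ to rate $0.99$ is $\alpha^{-1-o(1)}$ as $\alpha\to0$. Both theorems are unconditional, and both yield explicit versions of the hypergraphs of~\cite{BCH} (Corollary~\ref{cor:hypergraph}). They do not settle the question of~\cite{BCH} in its exact form: we do not know whether $k>R(\alpha,\beta)$ suffices in polynomial time for any fixed $k\geq2$.

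The closest work in method is that of Goodman, Li, and Zuckerman~\cite{GLZ} on Chor--Goldreich sources, in which every block is promised to have rate $\delta$ given the earlier ones. They turn the last block into a table with one good row, merge the rows with the help of earlier blocks, and use the result as the seed of an extractor. Their output falls short of full entropy by $\delta^{-O(1)}$ times the length of a block. We follow the same outline, but we have no promise on the blocks and cannot afford the factor $\delta^{-O(1)}$.

We remove that factor by reading the merged string as a polynomial and evaluating it at one further block. As long as that block is not determined by what precedes it, the value falls short of full complexity by essentially the length of that block, whatever was lost earlier (Lemma~\ref{lem:eval}). A maximality argument finds a position at which all the necessary blocks exist at once, and there is one output for each candidate position. This proves Theorem~\ref{thm:sharp}. For Theorem~\ref{thm:uniform} we use polynomial evaluation inside the merger as well. In this way we merge $t$ rows with a loss of $t^{1+\varepsilon}$ using only about $\varepsilon\log t$ blocks, which is few enough that we can try all of their possible locations.

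\section{Kolmogorov Complexity and Extractors}

\subsection{Conventions}

Our constructions are indexed by a parameter $n$, which we may restrict to the large multiples of a constant. A \emph{length} is an integer-valued function of $n$ which is $\Theta(n)$ and computable in time polynomial in $n$. Rates, numbers of blocks, and numbers of rows are constants. Logarithms are in base $2$.

We write $a\lesssim b$ for $a\leq b+O(\log n)$. In an implication between such inequalities, the constant in the conclusion may depend on the construction and on the constants in the hypotheses, but not on $n$ or on the strings. It is thus enough to prove such an implication for large $n$. Each of our arguments uses a constant number of these inequalities.

The \emph{deficiency} of $z$ given $w$ is
\[
\Delta(z\mid w)=|z|-C(z\mid w),
\]
and $\Delta(z)=|z|-C(z)$. We use the following standard facts~\cite{LV} freely.

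\begin{fact}
For strings $u,z$ of length $O(n)$ and any $w$:
\begin{enumerate}
\item $C(u,z\mid w)=C(u\mid w)+C(z\mid w,u)+O(\log n)$.
\item $C(z\mid w,u)\gtrsim C(z\mid w)-|u|$.
\item If a fixed algorithm computes $w'$ from $w$ and $n$, then $C(z\mid w')\gtrsim C(z\mid w)$.
\item If $z'$ is a prefix of $z$, then $\Delta(z'\mid w)\lesssim\Delta(z\mid w)$.
\end{enumerate}
\end{fact}

It is convenient to work with a version of Definition~\ref{def:ext} that tolerates logarithmic errors.

\begin{definition}
A \emph{$(k,\alpha,\beta)$-scheme} consists of a rational $\lambda>0$ and polynomial-time maps $\Gamma_1,\ldots,\Gamma_k\colon\bits^{\lambda n}\to\bits^n$ such that $C(x)\gtrsim\alpha|x|$ implies $\max_iC(\Gamma_i(x))\gtrsim\beta n$.
\end{definition}

The existence of a scheme is preserved when $k$ or $\alpha$ increases and when $\beta$ decreases.

\begin{lemma}\label{lem:scheme}
If $0<\alpha<\beta<\beta'$ and there is a $(k,\alpha,\beta')$-scheme, then $(\alpha,\beta)\in\EXTpoly(k)$.
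\end{lemma}

\begin{proof}
Padding an incompressible string with zeros gives an input of complexity $\alpha\lambda n+O(\log n)$. Hence $\beta'\leq\alpha\lambda$, so $\lambda>1$ and $f(n)=\lceil\lambda n\rceil$ is injective. Given a large $n$, let $n'=n+O(1)$ be the next parameter for which the scheme is defined. Pad the input with zeros to length $\lambda n'$, apply the scheme, and keep $n$ bits of each output. This changes complexities by $O(1)$, and $\beta'n-O(\log n)\geq\beta n$ for large $n$. The constant $e$ of Definition~\ref{def:ext} takes care of the remaining $n$.
\end{proof}

\subsection{Two known constructions}

A distribution has \emph{min-entropy} at least $\kappa$ if no point has probability above $2^{-\kappa}$. A map $E\colon\bits^N\times\bits^D\to\bits^\ell$ is a \emph{$(\kappa,\xi)$-extractor} if $E(X,U)$ is within statistical distance $\xi$ of uniform whenever $X$ has min-entropy at least $\kappa$ and the \emph{seed} $U$ is uniform and independent of $X$.

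\begin{theorem}[Guruswami, Umans, and Vadhan {\cite[Theorem 1.5]{GUV}}]\label{thm:guv}
For every constant $\gamma>0$, all positive integers $\kappa\leq N$, and all $\xi\in(0,1)$, there is a $(\kappa,\xi)$-extractor on $\bits^N$ with seed length $O_\gamma(\log N+\log(1/\xi))$ and output length at least $(1-\gamma)\kappa$, computable in time polynomial in $N$ and $\log(1/\xi)$.
\end{theorem}

The output of an extractor is no more deficient than its seed, even when the seed depends on the source. For distributions this observation is the main tool of~\cite{GLZ}, where it is traced to~\cite{BCDT,BGM}. We need it for individual strings.

\begin{lemma}\label{lem:ext}
For every rational $\eta\in(0,1]$ there is an integer $c_\eta\geq2$ with the following property. For all lengths $N,\ell,g$ and $D\geq c_\eta g$ there is a polynomial-time map $E_\eta\colon\bits^N\times\bits^D\to\bits^\ell$ such that, for all $x,y,w$,
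\[
C(x\mid w)\gtrsim(1+\eta)\ell\ \text{ and }\ \Delta(y\mid w,x)\lesssim g
\quad\Longrightarrow\quad
\Delta(E_\eta(x,y)\mid w)\lesssim g.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\lceil(1+\eta/2)\ell\rceil$. We may assume $\kappa\leq N$, as otherwise the hypothesis fails for large $n$. Apply Theorem~\ref{thm:guv} with $\gamma=\eta/4$ and $\xi=2^{-2g}$. For a suitable $c_\eta$ and large $n$, the seed length is at most $c_\eta g$. Ignoring surplus bits of the seed and of the output gives a $(\kappa,\xi)$-extractor $E_\eta$ with the required lengths.

Let $e=\min\{\Delta(E_\eta(x,y)\mid w),2g\}$, which we may assume is positive. The set
\[
Z=\{z\in\bits^\ell: C(z\mid w)\leq\ell-e\}
\]
contains $E_\eta(x,y)$ and has density less than $2^{1-e}$. Call $x'$ \emph{heavy} if $E_\eta(x',y')\in Z$ for more than a fraction $2^{2-e}$ of the seeds $y'$. As $2^{2-e}\geq2^{1-e}+\xi$, fewer than $2^\kappa$ strings are heavy. They can be enumerated from $w,n,e$, so each has $C(x'\mid w)\lesssim\kappa$. Therefore $x$ is not heavy when $n$ is large.

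It follows that $y$ lies in a set of at most $2^{D+2-e}$ seeds which can be enumerated from $w,x,n,e$. So $e\lesssim\Delta(y\mid w,x)\lesssim g$. For large $n$ this gives $e<2g$, and then $e$ is the deficiency of the output.
\end{proof}

From now on $c=c_1$ and $E=E_1$. Note that $c$ is an absolute constant.

\begin{theorem}[Somewhere condensers~\cite{BKSSW,Raz,Zuckerman}]\label{thm:sw}
For every $\gamma>0$ there is $a_0\geq1$ such that the following holds for each constant $\delta\in(0,1/2]$ and all large $N$. There are at most $\delta^{-a_0}$ polynomial-time maps $S_i\colon\bits^N\to\bits^M$, where $\Omega_{\gamma,\delta}(N)\leq M\leq N$, such that if $X$ has min-entropy at least $\delta N$, then $(S_i(X))_i$ is within distance $o(1)$ of a convex combination of distributions in each of which some coordinate has min-entropy at least $(1-\gamma)M$.
\end{theorem}

\begin{lemma}\label{lem:rows}
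There is an absolute constant $a$ with the following property. For every rational $\delta\in(0,1/2]$ there is an integer $t$ with $2\leq t\leq\delta^{-a}$ such that, for every length $N$, there are a length $g\leq N$ and polynomial-time maps $S_1,\ldots,S_t\colon\bits^N\to\bits^{cg}$ satisfying
\[
C(y\mid w)\gtrsim\delta N\quad\Longrightarrow\quad\min_i\Delta(S_i(y)\mid w)\lesssim g.
\]
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:sw} with $\gamma=1/(2c)$ and rate $\delta/2$. Put $a=2a_0$, repeat maps so that there are $t=\lfloor\delta^{-a}\rfloor$ of them, and let $g=\lfloor M/c\rfloor$. A distribution of min-entropy $(1-\gamma)M$ gives the set $Z=\{z\in\bits^M:C(z\mid w)<M-g\}$ probability at most $2^{\gamma M-g}=o(1)$. So for large $n$, fewer than $2^{\delta N/2}$ strings have all of their images in $Z$. These strings can be enumerated from $w$ and $n$, so $y$ is not one of them. Finally, truncate each image to $cg$ bits.
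\end{proof}

\subsection{Evaluating a polynomial}

The next lemma is a form of the familiar $r$-wise independence of the values of a random polynomial. What matters for us is that it asks almost nothing of the point $v$, and that $|v|$ appears in the conclusion with coefficient $1$.

Read $Y\in\bits^{r\ell}$ as a polynomial of degree less than $r$ over the field with $2^\ell$ elements, and a string $v$ of fixed length $D\leq\ell$ as a field element by padding it with zeros. The field can be constructed deterministically in polynomial time~\cite{Shoup}, so $Y(v)\in\bits^\ell$ is computable in polynomial time.

\begin{lemma}\label{lem:eval}
Let $r$ be a positive integer and let $G$ and $D\leq\ell$ be lengths. If $\Delta(Y\mid w)\lesssim G$ and $C(v\mid w,Y)=\Omega(n)$, then
\[
\Delta(Y(v)\mid w)\lesssim D+G/r.
\]
\end{lemma}

\begin{proof}
Let $q=C(Y(v)\mid w)$. The set $V=\{v'\in\bits^D:C(Y(v')\mid w)\leq q\}$ contains $v$ and can be enumerated from $w,Y,q,n$. If it had fewer than $r$ elements, $C(v\mid w,Y)$ would be $O(\log n)$. So for large $n$ it contains $r$ distinct points. These points and the values of $Y$ at them determine $Y$. Hence
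\[
r\ell-G\lesssim C(Y\mid w)\lesssim r(D+q),
\]
which gives $\ell-q\lesssim D+G/r$.
\end{proof}

\section{Merging Rows}

Lemma~\ref{lem:rows} leaves us with several strings, which we call rows, one of which has small deficiency. In this section we combine them into a single string with the help of some additional blocks. Section~\ref{sec:three} gives a merger with a very large loss, which is all that Theorem~\ref{thm:sharp} needs. Section~\ref{sec:linear} makes the loss nearly linear in the number of rows.

\begin{definition}\label{def:merger}
Let $t,W,b,L$ be positive integers. A \emph{$(t,W,b,L)$-merger} provides, for all lengths $g,\ell,N_1,\ldots,N_W$, a polynomial-time map which takes \emph{blocks} $x_j\in\bits^{N_j}$ for $j\leq W$ and \emph{rows} $z_i\in\bits^{cg}$ for $i\leq t$ to a string $o\in\bits^\ell$, with the following property. For every $w$, if
\begin{align}
C(x_j\mid w,x_1,\ldots,x_{j-1})&\gtrsim L(\ell+bg)&&\text{for every }j,\label{eq:blocks}\\
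\Delta(z_i\mid w,x_1,\ldots,x_W)&\lesssim g&&\text{for some }i,\label{eq:row}
\end{align}
then $\Delta(o\mid w)\lesssim bg$.
\end{definition}

We call a row satisfying~\eqref{eq:row} \emph{good}, and we call $L(\ell+bg)$ the \emph{demand} on the blocks. By Lemma~\ref{lem:ext}, the maps $E$ form a $(1,1,1,2)$-merger.

\subsection{A merger with three blocks}\label{sec:three}

We pass each row through two extractions, with lengths that increase with the index of the row in the first and decrease in the second. For two rows, this use of opposite orders is due to Goodman, Li, and Zuckerman~\cite{GLZ}. Here we treat all of the rows at once, so that the number of blocks does not depend on $t$.

\begin{lemma}\label{lem:three}
For every $t$ there is a $(t,3,(c+1)^{2t},t+2)$-merger.
\end{lemma}

\begin{proof}
Let $G_j=(c+1)^{j-1}g$ and $\ell_j=cG_j$, so that
\[
G_j=g+\ell_1+\cdots+\ell_{j-1}\qquad\text{and}\qquad bg=G_{2t+1}.
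\]
For $i\leq t$ define
\begin{align*}
u_i&=E(x_3,z_i)&&\text{of length }\ell_i,\\
v_i&=E(x_2,u_i)&&\text{of length }\ell_{2t+1-i},\\
o_i&=E(x_1,v_i)&&\text{of length }\ell.
\end{align*}
In each case the deficiency parameter of Lemma~\ref{lem:ext} is $1/c$ times the length of the seed. The output is the bitwise sum $o=o_1\oplus\cdots\oplus o_t$.

Let $z_i$ be good. The demand is at least $3bg$, so Lemma~\ref{lem:ext} gives $\Delta(u_i\mid w,x_1,x_2)\lesssim g$.

Let $V=(v_1,\ldots,v_{i-1})$. It is computable from $x_2$ and $u_1,\ldots,u_{i-1}$, so
\[
\Delta(u_i\mid w,x_1,V,x_2)\lesssim g+\ell_1+\cdots+\ell_{i-1}=G_i.
\]
Also $C(x_2\mid w,x_1,V)\gtrsim3bg-|V|\geq2|v_i|$. Lemma~\ref{lem:ext} now gives $\Delta(v_i\mid w,x_1,V)\lesssim G_i$. Adding the shorter strings $v_{i+1},\ldots,v_t$ to the condition, we get
\[
\Delta(v_i\mid w,x_1,(v_j)_{j\neq i})\lesssim G_i+\sum_{j=t+1}^{2t-i}\ell_j\leq G_{2t+1-i}.
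\]

Finally let $O=(o_j)_{j\neq i}$. It is computable from $x_1$ and $(v_j)_{j\neq i}$, so $\Delta(v_i\mid w,O,x_1)\lesssim G_{2t+1-i}$. Also $C(x_1\mid w,O)\gtrsim(t+2)\ell-(t-1)\ell\geq2\ell$. A third use of Lemma~\ref{lem:ext} gives $\Delta(o_i\mid w,O)\lesssim bg$. As $o$ and $O$ determine $o_i$, we conclude that $\Delta(o\mid w)\lesssim bg$.
\end{proof}

\subsection{Nearly linear loss}\label{sec:linear}

Lemma~\ref{lem:eval} can undo the loss in Lemma~\ref{lem:three}, provided that we have a short evaluation point which is not determined by the three blocks and the rows. We obtain one by merging smaller groups of rows, using later blocks, into strings that are just too complex to be computed from the rows.

\begin{lemma}\label{lem:step}
If there is a $(t,W,b,L)$-merger and $\mu\geq2$ is an integer, then for some $L'$ there is a
\[
\bigl(\mu t,\ W+3,\ \mu b+(c+1)\mu^2t,\ L'\bigr)\text{-merger}.
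\]
\end{lemma}

\begin{proof}
Let $z$ be the concatenation of the $\mu t$ rows, so that $|z|=c\mu tg$. Divide the rows into $\mu$ groups of $t$. Apply the given merger to each group, with blocks $x_4,\ldots,x_{W+3}$ and output length $bg+|z|+g$. Let $v$ be the concatenation of the $\mu$ results.

Let $r=(c+1)^{2\mu t}$ and $\ell'=\ell+|v|$. Apply Lemma~\ref{lem:three} to all $\mu t$ rows, with blocks $x_1,x_2,x_3$, to obtain a string $Y$ of length $r\ell'$. The output consists of the first $\ell$ bits of $Y(v)\in\bits^{\ell'}$. Both mergers have demand at most a constant times $\ell+g$, where the constant depends only on $t,b,L,\mu$. Take $L'$ to be at least this constant.

Assume~\eqref{eq:blocks} and~\eqref{eq:row}. A good row remains good when blocks are removed from the condition, so $\Delta(Y\mid w)\lesssim rg$. Put $w'=(w,x_1,x_2,x_3)$. The result for the group of the good row has deficiency $\lesssim bg$ given $w'$. Hence $C(v\mid w')\gtrsim|z|+g$. Since $Y$ is computable from $w'$ and $z$,
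\[
C(v\mid w,Y)\gtrsim C(v\mid w',z)\gtrsim g.
\]
By Lemma~\ref{lem:eval}, the deficiency of the output given $w$ is
\[
\lesssim|v|+g=(\mu b+c\mu^2t+\mu+1)g\leq(\mu b+(c+1)\mu^2t)g.\qedhere
\]
\end{proof}

In Lemma~\ref{lem:step} the ratio $b/t$ grows only additively, by $(c+1)\mu$, but $L$ grows very quickly. So we use it a bounded number of times, and continue by composition, which leaves $L$ alone.

\begin{lemma}\label{lem:compose}
If there are a $(t,W,b,L)$-merger and a $(t',W',b',L)$-merger with $b'\geq c+1$, then there is a $(tt',W+W',bb',L)$-merger.
\end{lemma}

\begin{proof}
Divide the rows into $t'$ groups of $t$. Apply the first merger to each group, with the last $W$ blocks and output length $cbg$. Its demand is $L(c+1)bg\leq Lbb'g$. Thus one of the $t'$ results has deficiency $\lesssim bg$ given $w$ and the first $W'$ blocks. Apply the second merger to these results, with those blocks and with $bg$ in place of $g$. Its demand is $L(\ell+bb'g)$, and its output has deficiency $\lesssim bb'g$ given $w$.
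\end{proof}

\begin{proposition}\label{prop:merger}
For every $\varepsilon\in(0,1]$ there is $A$ such that for every $t\geq2$ there is a $(t,W,b,L)$-merger with
\[
W\leq\varepsilon\log t+A,\qquad b\leq At^{1+\varepsilon},\qquad L\leq A.
\]
\end{proposition}

\begin{proof}
Choose integers $j\geq2/\varepsilon$ and $\mu\geq\max\{1+(c+1)j,\,2^{4/\varepsilon}\}$. Starting from the $(1,1,1,2)$-merger, apply Lemma~\ref{lem:step} $j$ times. We get a $(t_0,W_0,b_0,L)$-merger with $t_0=\mu^j$,
\[
W_0=3j+1\leq\varepsilon\log t_0,\qquad c+1\leq b_0=\mu^j(1+(c+1)\mu j)\leq\mu^{j+2}\leq t_0^{1+\varepsilon}.
\]
These parameters depend only on $\varepsilon$. By Lemma~\ref{lem:compose} there is a $(t_0^s,sW_0,b_0^s,L)$-merger for every $s\geq1$. Take the least $s$ with $t_0^s\geq t$, and repeat rows to bring their number up to $t_0^s$. As $t_0^s\leq t_0t$, the bounds follow.
\end{proof}

\section{The Sharp Constant}

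We now prove Theorem~\ref{thm:sharp}. By Lemma~\ref{lem:scheme}, it follows from the next proposition.

The idea is to give each output a position $p$ in the input. The successful position maximizes $C(x\uh p)-\theta p$ for a small constant $\theta$, as in the rising sun lemma of F.~Riesz. Almost all of the complexity of $x$ lies before this position, and every interval of blocks which ends there has rate at least $\theta$ given what precedes it. The position cannot lie much before $\alpha|x|$, so the $k$ candidates can be spaced about $(1-\alpha)|x|/k$ apart. This spacing will be the deficiency of the output, and the length of the output will be about $\alpha|x|$.

\begin{proposition}\label{prop:sharp}
For every $\varepsilon\in(0,1)$ there is $k_0$ such that, if $k\geq k_0$, $\varepsilon\leq\alpha<\beta<1$, and $R(\alpha,\beta)\leq(1-\varepsilon)k$, then there is a $(k,\alpha,\beta')$-scheme for some $\beta'>\beta$.
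\end{proposition}

\begin{proof}
For a rational $\eta\in(0,1/4)$ put
\[
\theta=\eta^2,\qquad\rho=\frac{(1+\eta)^2}{(1-2\eta)(1-\theta)(1-\eta)}.
\]
We will show that for all $k$ above a bound depending only on $\eta$, and all rational $\alpha\in[\eta,1)$,
\begin{equation}\label{eq:goal}
\text{there is a }\Bigl(k,\ \alpha,\ 1-\rho\,\frac{1-\alpha}{\alpha k}\Bigr)\text{-scheme}.
\end{equation}
To see that this suffices, choose $\eta<\varepsilon$ so small that $\rho(1-\varepsilon+\eta)<1$, and let $k\geq1/(\varepsilon\eta)$. For $\alpha,\beta$ as in the proposition, the number $s=(1-\alpha)/(\alpha k)$ is at most $\eta$, and $(1-\beta)/\beta\geq s/(1-\varepsilon)$. Hence
\[
1-\beta\geq\frac{s}{1-\varepsilon+s}>\rho s.
\]
The inequality is strict, so we can apply~\eqref{eq:goal} to a rational slightly below $\alpha$.

\medskip
\noindent\textbf{The constants.} Let $Q_0=1$ and $Q_1=\lceil2/\theta\rceil$. Let $t$ be given by Lemma~\ref{lem:rows} for $\delta=\theta/2$, and take the $(t,3,b,L)$-merger of Lemma~\ref{lem:three}. Let $r=\lceil bQ_1/\eta\rceil$. Choose integers $Q_2,Q_3,Q_4$ such that
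\begin{equation}\label{eq:Q}
Q_i\geq2Q_{i-1}/\theta\quad(1\leq i\leq4),\qquad\theta Q_2/2\geq L(2c_\eta r+bQ_1).
\end{equation}
All of these numbers depend only on $\eta$. We require $k\geq1/\eta$ and $(1-\theta)(k-1)\geq Q_4/\theta$.

For output length $n$, define the input length $m$ and the spacing $d$ by
\begin{equation}\label{eq:md}
(1-2\eta)\alpha m=(1+\eta)n,\qquad(1-\theta)(k-1)d=(1-\alpha)m.
\end{equation}
We restrict $n$ so that $m$, $d$, and $\eta d$ are integers. Put $p_j=m-jd$. Then
\begin{equation}\label{eq:room}
Q_4d\leq\theta m,\qquad(1-\theta)p_{k-1}=(\alpha-\theta)m.
\end{equation}
In particular $p_j-Q_4d\geq(\alpha-2\theta)m>0$ for $0\leq j<k$.

\medskip
\noindent\textbf{The maps.} There is one map for each $p\in\{p_0,\ldots,p_{k-1}\}$. Cut $x\uh p$ at the positions $p-Q_4d,\ldots,p-Q_0d$ to write
\[
x\uh p=x_0\,x_1\,x_2\,x_3\,y\,v.
\]
Thus $|v|=d$ and $|y|=(Q_1-1)d$. Then do the following.
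\begin{enumerate}
\item Apply Lemma~\ref{lem:rows} to $y$, obtaining $t$ rows of length $cg$, where $g\leq Q_1d$.
\item Merge these rows, with blocks $x_1,x_2,x_3$, into a string $Y$ of length $r\cdot2c_\eta d$.
\item Compute $u=Y(v)$, of length $2c_\eta d$.
\item Output $E_\eta(x_0,u)$, of length $n$, using the deficiency parameter $(1+\eta)d$.
\end{enumerate}

\medskip
\noindent\textbf{The successful position.} Suppose that $C(x)\gtrsim\alpha m$, and write $F(p)=C(x\uh p)$. Among all $p_j\geq0$ with $j\geq0$, including those with $j\geq k$, let $p$ maximize $F(p)-\theta p$. Comparing with $p_0=m$ gives
\begin{equation}\label{eq:max}
F(p)-\theta p\gtrsim(\alpha-\theta)m.
\end{equation}
For $j\geq k$, on the other hand, \eqref{eq:room} gives
\[
F(p_j)-\theta p_j\lesssim(1-\theta)p_j\leq(\alpha-\theta)m-(1-\theta)d.
\]
So for large $n$ the position $p$ is one of $p_0,\ldots,p_{k-1}$. We show that its map succeeds.

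By maximality, $F(p)-F(p-Q_id)\geq\theta Q_id$ for $0\leq i\leq4$. For $i=0$ this says that
\begin{equation}\label{eq:fresh}
C(v\mid x_0,x_1,x_2,x_3,y)\gtrsim\theta d.
\end{equation}
For $i\geq1$ we subtract $F(p)-F(p-Q_{i-1}d)\lesssim Q_{i-1}d$ and use~\eqref{eq:Q} to get
\[
F(p-Q_{i-1}d)-F(p-Q_id)\gtrsim\theta Q_id/2.
\]
Therefore $C(y\mid x_0,\ldots,x_3)\gtrsim\theta|y|/2$. Likewise each of $x_1,x_2,x_3$ has complexity $\gtrsim\theta Q_2d/2\geq L(|Y|+bg)$ given the pieces before it.

By Lemma~\ref{lem:rows}, one of the rows has deficiency $\lesssim g$ given $x_0,\ldots,x_3$. The merger, with $w=x_0$, then gives $\Delta(Y\mid x_0)\lesssim bg\leq bQ_1d$. By~\eqref{eq:fresh} we have $C(v\mid x_0,Y)\gtrsim\theta d$, so Lemma~\ref{lem:eval} gives
\[
\Delta(u\mid x_0)\lesssim d+bQ_1d/r\leq(1+\eta)d.
\]
Moreover, by~\eqref{eq:room}, \eqref{eq:max}, and $\theta\leq\eta\alpha$,
\[
C(x_0)\gtrsim F(p)-Q_4d\gtrsim(\alpha-2\theta)m\geq(1-2\eta)\alpha m=(1+\eta)n.
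\]
By Lemma~\ref{lem:ext} the output has deficiency $\lesssim(1+\eta)d$. Finally, \eqref{eq:md} and $k-1\geq(1-\eta)k$ give
\[
(1+\eta)d=\frac{(1+\eta)^2}{(1-2\eta)(1-\theta)}\cdot\frac{1-\alpha}{\alpha(k-1)}\,n\leq\rho\,\frac{1-\alpha}{\alpha k}\,n.
\]
This proves~\eqref{eq:goal}.
\end{proof}

\section{Small Initial Rates}

In the previous section, each block was longer than the next by a factor of more than $1/\alpha$. There is no room for this when $k$ is only about $1/\alpha$. In Section~\ref{sec:tree} we find blocks in a different way, among the dyadic intervals to the left of a position. In Section~\ref{sec:half} we use them to go from rate $\alpha$ to rate $1/2$, and in Section~\ref{sec:all} we deduce Theorem~\ref{thm:uniform}.

\subsection{Finding the blocks: weighted trees}\label{sec:tree}

Order $\bits^J$ lexicographically and call its elements leaves. If the $j$-th bit of a leaf $p$ is $1$, let $I_j(p)$ be the set of leaves that agree with $p$ before the $j$-th bit and have $0$ there. These sets are disjoint intervals to the left of $p$, and they appear from left to right as $j$ increases. The following is a weighted relative of the bound of Ehrenfeucht and Haussler~\cite{EH} on the size of trees of small rank.

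\begin{lemma}\label{lem:tree}
Give each leaf a weight in $[0,\tau]$. Let $H(p)$ be the set of $j$ such that $I_j(p)$ is defined and has total weight at least $\tau$. Then for each $S\subseteq\{1,\ldots,J\}$, the leaves with $H(p)=S$ have total weight at most $(J+1)\tau$.
\end{lemma}

\begin{proof}
Let $p$ be the last leaf with $H(p)=S$, and let $p'$ be another such leaf. If they first differ at bit $j$, then $p'$ has $0$ there, so $j\notin H(p')=H(p)$. Hence $p'$ lies in an interval $I_j(p)$ of weight less than $\tau$. There are at most $J$ of these intervals, and $p$ itself has weight at most $\tau$.
\end{proof}

\subsection{Reaching rate one half}\label{sec:half}

\begin{proposition}\label{prop:half}
For every $\varepsilon_0>0$ and all sufficiently large integers $h$, there is a $(k,2^{-h},1/2)$-scheme with $k\leq2^{(1+\varepsilon_0)h}$.
\end{proposition}

\begin{proof}
Let $\mathrm{H}_2$ be the binary entropy function. Choose $\varepsilon\in(0,1/3)$ so small that $\xi=2\mathrm{H}_2(3\varepsilon/2)$ satisfies $2\xi+4\varepsilon\leq\min\{\varepsilon_0,1\}$. Let $a$ be the constant of Lemma~\ref{lem:rows}, put $a'=6a+2$, and let $A$ be given by Proposition~\ref{prop:merger} for $\varepsilon/a'$. Write $\alpha=2^{-h}$. Throughout, $h$ is large in terms of $\varepsilon$, and $n$ is large in terms of $h$.

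\medskip
\noindent\textbf{The constants.} Let $M=10/\alpha$, and let $t$ be given by Lemma~\ref{lem:rows} for $\delta=\alpha^2/40$. Then $t\leq\alpha^{-3a}$. Proposition~\ref{prop:merger} provides a $(t,W_1,b_1,L_1)$-merger, which we call the first merger. Put $T=b_1M$. Then $M\leq T\leq At^2M\leq\alpha^{-a'}$. The same proposition provides a $(T,W_2,b_2,L_2)$-merger, which we call the second merger. Since $t,T\leq\alpha^{-a'}$, we have
\begin{equation}\label{eq:params}
W:=W_1+W_2\leq2\varepsilon h+2A\leq3\varepsilon h,\qquad b_2\leq A\alpha^{-\varepsilon}T,\qquad L_1,L_2\leq A.
\end{equation}

Let $J=\lceil(1+\xi+3\varepsilon)h\rceil\leq2h$, and let $N$ be the number of subsets of $\{1,\ldots,J\}$ with at most $W$ elements. The entropy bound on binomial sums gives
\[
N\leq\sum_{i\leq3\varepsilon h}\binom{2h}{i}\leq2^{\xi h}.
\]
For output length $n$, a multiple of $4b_2$, put
\[
d_0=\frac{n}{4b_2},\qquad d=Td_0,\qquad m=2^Jd,\qquad\tau=\alpha^{-2\varepsilon}d.
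\]
The input $x$ has length $m$. We divide it into $2^J$ \emph{segments} of length $d$, indexed by the leaves, and each segment into $T$ \emph{pieces} of length $d_0$.

\medskip
\noindent\textbf{The maps.} There is one map for each leaf $p$ and each set $S$ of exactly $W$ indices at which $p$ has a $1$. The number of maps is thus at most $2^JN\leq2^{(1+2\xi+4\varepsilon)h}\leq2^{(1+\varepsilon_0)h}$.

Let $x_1,\ldots,x_W$ be the substrings of $x$ occupying the intervals $I_j(p)$ for $j\in S$, from left to right. Let $v_1,\ldots,v_T$ be the pieces of segment $p$. Let $y_i$ be the concatenation of the $v_{i'}$ with $\max\{1,i-M\}\leq i'<i$, padded with zeros to length $Md_0$. Then do the following.
\begin{enumerate}
\item For each $i\leq T$, apply Lemma~\ref{lem:rows} to $y_i$, obtaining $t$ rows of length $cg$, where $g\leq Md_0$.
\item Apply the first merger to these rows, with blocks $x_{W_2+1},\ldots,x_W$, to get a string $Y_i$ of length $T\cdot2cd_0=2cd$.
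\item Compute $z_i=Y_i(v_i)$, of length $2cd_0$.
\item Apply the second merger to $z_1,\ldots,z_T$, with blocks $x_1,\ldots,x_{W_2}$ and with $2d_0$ in place of $g$, to get an output of length $n$.
\end{enumerate}
Note that $b_1g\leq b_1Md_0=d$. By~\eqref{eq:params}, the demands of the two mergers are at most
\[
A(2c+1)d\qquad\text{and}\qquad6Ab_2d_0\leq6A^2\alpha^{-\varepsilon}d,
\]
and both of these are at most $\tau$.

\medskip
\noindent\textbf{Choosing $p$ and $S$.} Suppose that $C(x)\gtrsim\alpha m$. The \emph{increment} of the substring of $x$ between positions $q<q'$ is $C(x\uh q')-C(x\uh q)$. Up to $O(\log n)$, it is the complexity of that substring given everything before it. Give each leaf the increment of its segment as weight, or $0$ if this is negative. Each weight is $\lesssim d$, and hence at most $\tau$. The total weight is $\gtrsim\alpha m$.

By Lemma~\ref{lem:tree}, the leaves with $|H(p)|<W$ have total weight at most
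\[
N(J+1)\tau\leq(2h+1)2^{(\xi+2\varepsilon)h}d\leq\tfrac14\,2^{(\xi+3\varepsilon)h}d\leq\alpha m/4.
\]
The other leaves have total weight at least $\alpha m/2$, so one of them, $p$, has weight at least $\alpha d/2$. Let $S$ consist of $W$ elements of $H(p)$. Then each of $x_1,\ldots,x_W$ has complexity $\gtrsim\tau$ given the earlier ones, which meets the demands of both mergers.

\medskip
\noindent\textbf{Finding a good row.} Call a piece of segment $p$ \emph{active} if its increment is at least $\alpha d_0/4$. The increments of the pieces sum to at least $\alpha d/2$, the inactive pieces contribute at most $\alpha d/4$, and each increment is $\lesssim d_0$. So the number $s$ of active pieces is at least $\alpha T/5\geq2$. Two of them, $v_{i'}$ and $v_i$ with $i'<i$, satisfy $i-i'\leq T/(s-1)\leq2T/s\leq M$.

Thus $y_i$ contains $v_{i'}$. All of the blocks lie to the left of segment $p$, so
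\[
C(y_i\mid x_1,\ldots,x_W)\gtrsim\alpha d_0/4=\delta|y_i|.
\]
Put $w=(x_1,\ldots,x_{W_2})$. Lemma~\ref{lem:rows} and the first merger give $\Delta(Y_i\mid w)\lesssim b_1g\leq d$. The strings $w$ and $Y_i$ are computable from the part of $x$ before the active piece $v_i$, so $C(v_i\mid w,Y_i)\gtrsim\alpha d_0/4$. By Lemma~\ref{lem:eval} with $r=T$,
\[
\Delta(z_i\mid w)\lesssim d_0+d/T=2d_0.
\]
So $z_i$ is a good row for the second merger, and the output has deficiency $\lesssim2b_2d_0=n/2$.
\end{proof}

\subsection{The whole range}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
It is enough to build a $(k,\alpha,\beta)$-scheme with $k=O_\varepsilon(\alpha^{-\varepsilon}R(\alpha,\beta))$ for all $0<\alpha<\beta<1$. Indeed, we can then apply this to the $\beta'>\beta$ with $R(\alpha,\beta')=2R(\alpha,\beta)$ and use Lemma~\ref{lem:scheme}. Note that $R(\alpha,\beta)>1$. By Proposition~\ref{prop:half}, rounding $\alpha$ down to a sufficiently small power of $2$, there is a $(k_1,\alpha,1/2)$-scheme with $k_1=O_\varepsilon(\alpha^{-1-\varepsilon})$.

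\medskip
\textit{Case 1: $\alpha\geq1/2$.} Proposition~\ref{prop:sharp}, with $1/2$ in place of $\varepsilon$, gives a scheme with $\max\{k_0,\lceil2R(\alpha,\beta)\rceil\}=O(R(\alpha,\beta))$ maps.

\medskip
\textit{Case 2: $\alpha<1/2<\beta$.} Follow each of the $k_1$ maps by each of the $O(R(1/2,\beta))$ maps that Case 1 provides for the pair $(1/2,\beta)$. This is a scheme from rate $\alpha$ to rate $\beta$. It has the required size because $R(\alpha,\beta)=R(\alpha,1/2)R(1/2,\beta)$ and $R(\alpha,1/2)\geq1/(2\alpha)$.

\medskip
\textit{Case 3: $\beta\leq1/2$.} Let $q=\lfloor1/(2\beta)\rfloor\geq1/(4\beta)$. Concatenate the $k_1$ outputs in groups of $q$, repeating an output to fill the last group. A group that contains a string of rate $1/2$ has rate at least $1/(2q)\geq\beta$, up to logarithmic terms. There are at most $4\beta k_1+1$ groups, and $\beta/\alpha\leq R(\alpha,\beta)$.
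\end{proof}

\section{Advice and Explicit Hypergraphs}

A list of $2^h$ maps is a single map with $h$ bits of advice. In these terms, the asymptotic trade-off of~\cite[Section 5]{BCH} is unchanged by the restriction to polynomial time.

\begin{corollary}\label{cor:advice}
Fix $\alpha\in(0,1)$. As $h\to\infty$,
\[
\sup\{\beta<1:(\alpha,\beta)\in\EXTpoly(2^h)\}=1-\frac{1-\alpha}{\alpha}\,2^{-h}+o(2^{-h}).
\]
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:bch} and~\ref{thm:sharp}, the supremum $\beta_h$ satisfies $R(\alpha,\beta_h)=(1-o(1))2^h$. Solving for $\beta_h$ gives the formula.
\end{proof}

Finally, the correspondence between Kolmogorov extractors and hypergraphs in~\cite{BCH} turns our theorems into statements which do not mention complexity. Think of the $k$ images of an input as a hyperedge on $\bits^n$, with repeated vertices allowed.

\begin{corollary}\label{cor:hypergraph}
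Let $k,\alpha,\beta$ satisfy the hypotheses of Theorem~\ref{thm:sharp} or of Theorem~\ref{thm:uniform}. There are a rational $\lambda>1$ and polynomial-time maps $\Gamma_1,\ldots,\Gamma_k\colon\bits^{\lambda n}\to\bits^n$, defined for all large multiples $n$ of a constant, such that every $U\subseteq\bits^n$ with $|U|\leq2^{\beta n}$ satisfies
\[
\bigl|\{x:\Gamma_1(x),\ldots,\Gamma_k(x)\in U\}\bigr|<2^{\alpha\lambda n}.
\]
\end{corollary}

\begin{proof}
In both cases we built a $(k,\alpha,\beta')$-scheme with $\beta'>\beta$. Fix a rational $\beta''\in(\beta,\beta')$. Among the sets of size at most $2^{\beta''n}$, let $U_n$ be the first one which contains the largest number of hyperedges. It is computable from $n$, so its elements have complexity $\lesssim\beta''n$. If it contained $2^{\alpha\lambda n}$ hyperedges, one of them would come from an input with $C(x)\gtrsim\alpha|x|$. Some element of $U_n$ would then have complexity $\gtrsim\beta'n$, which is impossible for large $n$.
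\end{proof}

\end{document}
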